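# Vassiliev invariants which come from no classical $r$-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every solution of the classical Yang–Baxter equation defines a weight system on chord diagrams. The universal example is Polyak's averaging map from chord diagrams to arrow diagrams, which has been conjectured to be injective. We prove that, over $\mathbb Q$, it has a nonzero kernel in every sufficiently large degree. Thus some Vassiliev invariants come from no classical $r$-matrix, in any symmetric tensor category. The proof rests on a description of Jacobi diagrams localized at the character of the Lie superalgebra $D(2,1;\alpha)$, and on the fact that no $r$-matrix of this superalgebra is fixed by a certain odd element.

## Introduction

Let $(\mathfrak g,r)$ be a quasitriangular Lie bialgebra over a field of characteristic zero. By Etingof and Kazhdan [EK], $r$ is the first order term of a universal $R$-matrix. By Gavarini and Halbout [GH], this $R$-matrix induces a braiding of the dual formal Poisson group, which is that of Weinstein and Xu ([WX], [EGH]). One of the main reasons for constructing such operators is that they produce knot invariants. The coefficients of the invariant attached to $R$ are Vassiliev invariants, with weight systems computed from $r$, and one would like to know whether all weight systems arise in this way.

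Polyak [Po] gave this question its universal form. He introduced the space $\vec{\mathcal A}$ of arrow diagrams, whose only relation is the classical Yang–Baxter equation, and an averaging map $\mathrm{av}\colon\mathcal A\to\vec{\mathcal A}$ from the space of chord diagrams. The weight system of every $r$-matrix factors through this map. He conjectured that it is injective (see also [Oh]). In this paper we disprove the conjecture: *the kernel of $\mathrm{av}$ is nonzero in every sufficiently large degree* (Theorem 2.2).

The weight systems of the classical Lie algebras factor through $\mathrm{av}$ ([Ha], [Le]), so the conjecture holds up to degree $12$ by Kneissler's computations [K1]. Vogel [Vo] and Lieberum [Li] found chord diagrams which no semisimple Lie superalgebra detects. That failure disappears if one allows Lie algebras with a Casimir tensor in arbitrary symmetric tensor categories, since these detect everything [HV]. Our theorem shows that no such enlargement helps for $r$-matrices: the Yang–Baxter equation itself imposes new relations on the Casimir tensor $r+r^{21}$.

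The elements of the kernel are multiples of the two-legged bubble by elements of Vogel's algebra $\Lambda$. They vanish on $\mathfrak d=D(2,1;\alpha)$, whose Killing form is zero, but the character of $\Lambda$ attached to $\mathfrak d$ shows that they are nonzero. We prove that, after localization at this character, identities between morphisms of projective $\mathfrak d$-modules lift to identities between Jacobi diagrams (Theorem 2.1). On the other hand, the constant function $1$ on the superscheme of $r$-matrices of $\mathfrak d$ is the derivative of a function along an odd element of $\mathfrak d$. Lifting this identity gives the required relation. We use Vogel's zero divisor in $\Lambda$, as Patureau-Mirand [Pa] did to show that the "hair" map is not injective.

Section 1 contains the definitions and the known results that we need. In Section 2 we state the main results and deduce them from Theorem 2.1, which is proved in Section 3.

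## § 1. Definitions and reminders

**1.1 Jacobi diagrams.** Let $F(n)$ be the $\mathbb Q$-vector space spanned by connected Jacobi diagrams with $n$ numbered legs and at least one trivalent vertex, modulo the AS and IHX relations.

We write a diagram as the multilinear expression that it defines on a Lie algebra with an invariant metric $\langle\ ,\ \rangle$. The letters $s,s'$ are summation variables, $\Omega=s\otimes s$ being the inverse of the metric. Any other repeated variable stands for symmetrization. Such computations are valid for diagrams, and for metrized Lie algebras in any $\mathbb Q$-linear symmetric monoidal category. Every diagram is *invariant*: $\sum_i\Gamma(\dots,[y,x_i],\dots)=0$. We put
$$z(x)=[s,[s,x]],\qquad \Psi(x\otimes y)=[s,x]\otimes[s,y],$$
and write $\Psi_{ij}$ for $\Psi$ applied to the legs $i,j$. Let $w=\langle z(x),y\rangle\in F(2)$ be the bubble and $\Theta=\langle[s,s'],[s,s']\rangle\in F(0)$.

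Vogel's algebra $\Lambda$ is the totally antisymmetric part of $F(3)$. It is commutative, graded by the number of loops, and it acts on $F(n)$ by insertion at any trivalent vertex [Vo]. Define $t\in\Lambda$ by $z([x,y])=2t\,[x,y]$. Invariance and the Jacobi identity give
$$\sum_{j\ne i}\Psi_{ij}=-2t\ \text{ on }F(n),\qquad \Psi(x\otimes y-y\otimes x)=-s\otimes[s,[x,y]].\tag{1.1}$$
For a $\Lambda$-algebra $L$ we put $F(n)_L=F(n)\otimes_\Lambda L$.

**1.2 Arrow diagrams.** Let $\mathcal A$ be the space of chord diagrams on an oriented line, modulo the four-term relation. Attaching the two legs to the line embeds $F(2)$ in the primitive part of $\mathcal A$ [BN].

An *arrow diagram* is a chord diagram with directed chords. We regard it as a word in the tensor factors of several copies of a two-tensor $r$, each factor occurring once. The space $\vec{\mathcal A}$ is spanned by these words, modulo the *six-term relation*: the tensor
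$$\mathrm{CYB}(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$$
gives zero when its three factors are inserted at any three places of a word. The map $\mathrm{av}\colon\mathcal A\to\vec{\mathcal A}$ replaces each chord by $r+r^{21}$.

Let $\mathcal F$ be the direct sum, over $j\ge0$, of the subspaces of $F(2+2j)$ which are skew in each of the last $j$ pairs of legs and symmetric in these pairs. We regard its elements as two-legged diagrams depending polynomially on a skew tensor $N$. An element of $F(5+2j)$ gives an element of $\mathcal F$ if we contract $j$ pairs of legs with $N$ and three legs with $\mathrm{CYB}\big(\tfrac12(\Omega+N)\big)$. Let $\mathcal I\subset\mathcal F$ be the span of these elements. It is a graded $\Lambda$-submodule, where $N$ counts as an edge.

**Lemma 1.3.** *The map $\mathrm{av}$ vanishes on $F(2)\cap\mathcal I$.*

*Proof.* In $\vec{\mathcal A}$ put $s\otimes s=r+r^{21}$, and read brackets as commutators of subwords. The sum of two six-term relations shows that
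$$[x,s]\otimes s+s\otimes[x,s]=0$$
inside any word, when $x$ is an end of an arrow. By the Jacobi identity, the same holds when $x$ is an iterated commutator of such ends.

Take a connected diagram and choose one leg as a root. Cut edges until a tree remains, and put $s\otimes s$ on each cut edge. This gives an iterated commutator in the other legs and the letters $s$. Any two choices of cuts are related by moves which slide one cut along a cycle, avoiding the vertex of that cycle nearest to the root. Each step is the identity above, so the result does not depend on the cuts. It respects AS. It respects IHX too, since the central edge can be left uncut.

For $\Gamma\in\mathcal F$, take the first leg as root and form the word $\Gamma(s;N)\,s$ with $N=r-r^{21}$. This defines a linear map $\mathcal F\to\vec{\mathcal A}$. It kills $\mathcal I$ by the six-term relation, and on $F(2)$ it equals $\mathrm{av}$ by the STU relation. $\square$

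**1.4 The superalgebra $D(2,1;\alpha)$.** Let $k=\mathbb Q(a,b)$ and $c=-a-b$. Let $\mathfrak d$ be the Lie superalgebra of type $D(2,1;\alpha)$ over $k$, with even part $\mathfrak{sl}_2^{\oplus3}$ and odd part $(k^2)^{\otimes3}$, whose even positive roots $\vartheta_1,\vartheta_2,\vartheta_3$ have squared lengths $a,b,c$. Its odd roots $\frac12(\pm\vartheta_1\pm\vartheta_2\pm\vartheta_3)$ are isotropic. Its Killing form is zero and its superdimension is $1$. The *value* of a diagram is the invariant tensor that it defines on $\mathfrak d$.

Modules are finite dimensional and morphisms are even. Projective and injective modules coincide, and they form a tensor ideal [BKN]. An indecomposable projective with socle $k$ has top $k$. Indeed, induction and coinduction from $\mathfrak d_{\bar0}$ agree. If the top is $S$, the multiplicity of this projective in $\mathrm{Ind}\,U$ is therefore both $\dim\mathrm{Hom}_{\mathfrak d_{\bar0}}(k,U)$ and $\dim\mathrm{Hom}_{\mathfrak d_{\bar0}}(U,S)$, for every $U$.

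Let $e_0,h_0,f_0$ be the standard basis of the first $\mathfrak{sl}_2$, and let $V_n$ be the module generated by $e_0^{\otimes n}$. It has highest weight $n\vartheta_1$ when the positive odd roots are $\frac12(\vartheta_1\pm\vartheta_2\pm\vartheta_3)$. The products of $n\vartheta_1+\rho$ with these roots are $\frac14((2n-1)a\pm b\pm c)$. So for $n\ge2$ the module $V_n$ is typical, hence simple and projective, of dimension $16(2n-1)$ [Ka].

Put $V=V_2$. As $\dim S^2\mathfrak d=145=1+3\cdot48$, the module $S^2\mathfrak d$ is the sum of $k\Omega$, of $V$, and of the two analogous modules. The operator $\Psi$ acts on them by $0,a,b,c$. Hence on $S^2\mathfrak d$
$$\Psi^3+(ab+bc+ca)\Psi=abc\,(1-\Pi),\qquad \Pi(u)=\langle\Omega,u\rangle\,\Omega.\tag{1.2}$$

We shall need the following result.

**Theorem 1.5** ([Vo], §§4, 6 and 8).

(a) *$F(1)=0$, and $F(2)$ and $F(0)$ are free $\Lambda$-modules of rank one, generated by $w$ and $\Theta$.*

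(b) *The value of $\lambda\in\Lambda$ is $\chi(\lambda)$ times the structure tensor of $\mathfrak d$, for a ring homomorphism $\chi\colon\Lambda\to k$.*

(c) *There is $u\in\Lambda$ with $tu=0$ and $\chi(u)\neq0$.*

## § 2. The main results

Our results depend on the following theorem, which is proved in Section 3.

**Theorem 2.1.** *There exist a flat local $\Lambda$-algebra $L$, with residue map $L\to k$ extending $\chi$, and a self-adjoint idempotent $p\in F(4)_L$ whose value is the projector of $\mathfrak d\otimes\mathfrak d$ onto $V$, such that:*

(a) *the closed diagram $\operatorname{tr}p$ generates $F(0)_L$;*

(b) *for every $n$, taking values is a bijection*
$$\{\Gamma\in F(n+2)_L:\ \Gamma\circ p=\Gamma\}\longrightarrow \mathrm{Hom}_{\mathfrak d}(V,\mathfrak d^{\otimes n}).$$

The module $V$ has superdimension zero, so (a) shows that the factor $V$ cannot be omitted in (b). The trace of diagrams behaves like a modified trace in the sense of [GKP]. We exploit this to prove the main theorem.

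**Theorem 2.2.** *There is a homogeneous $\lambda\in\Lambda$ with $\chi(\lambda)\ne0$ such that $\mathrm{av}(\lambda'\lambda w)=0$ for all $\lambda'\in\Lambda$. In every sufficiently large degree, the kernel of $\mathrm{av}\colon\mathcal A\to\vec{\mathcal A}$ contains a nonzero primitive element.*

Let $O$ be the superalgebra of polynomial functions of $N\in\Lambda^2\mathfrak d$. Let $I$ be the ideal generated by the components of $\mathrm{CYB}\big(\frac12(\Omega+N)\big)$. It is stable under $\mathfrak d$, and $O/I$ is the algebra of functions on the superscheme of $r$-matrices of $\mathfrak d$.

**Lemma 2.3.** *We have $1\in\mathfrak d\cdot(O/I)$.*

*Proof.* Choose root vectors $q_\pm$ for a pair of opposite odd roots, and put $Q=q_++q_-$ and $Q'=q_+-q_-$. Then $[Q,Q']=0$, and $E=[Q,Q]=-[Q',Q']$ is a nonzero element of the Cartan subalgebra $\mathfrak h$. Its centralizer is $\mathfrak h\oplus kQ\oplus kQ'$.

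We first show that no even $r$-matrix with $r+r^{21}=\Omega$, over any extension of $k$, is $Q$-invariant. Regarded as an operator $P$ on $\mathfrak d$, an $r$-matrix satisfies
$$P+P^*=1,\qquad [Px,Py]=P\big([Px,y]+[x,Py]-[x,y]\big).$$
Suppose that $P$ commutes with $\operatorname{ad}Q$. It then preserves the centralizer of $E$, and also its image under $\operatorname{ad}Q$, which is spanned by $Q'$ and $E$. So
$$PQ'=\xi Q',\qquad PE=\eta E,\qquad PQ=\eta Q+\zeta Q'.$$
Since $\langle Q,Q'\rangle\neq0=\langle Q',Q'\rangle$, we have $\xi+\eta=1$. The equation for $P$, applied to $(Q',Q')$, $(Q,Q')$ and $(Q,Q)$, gives
$$\xi^2=\eta(2\xi-1),\qquad \zeta(\xi-\eta)=0,\qquad \eta^2-\zeta^2=\eta(2\eta-1).$$
The first equation excludes $\eta=0,\frac12,1$. The second then gives $\zeta=0$, and the third gives $\eta^2=\eta$, a contradiction.

We finish with the usual localization argument for an odd vector field without zeros (compare [SZ]). By the Nullstellensatz there are odd linear functions $\phi_i$ and even functions $g_i$ such that $\sum g_iQ(\phi_i)=1$ in $O/I$, modulo the nilpotent ideal generated by the odd elements. The element $E$ acts semisimply. Let $\phi$ be the component of $\sum g_i\phi_i$ of $E$-weight zero. Then $v=Q(\phi)$ is even and invertible, and $Q(v)=\frac12E(\phi)=0$. Hence $Q(v^{-1}\phi)=1$. $\square$

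*Proof of Theorem 2.2.* Put $P=V\otimes V$, with coevaluation $\iota\colon k\to P$ and evaluation $\mathrm{ev}\colon P\to k$. By Lemma 2.3, there is a finite dimensional submodule $W\subset O/I$ with $1\in\mathfrak d W$. Let $P'\to W$ be its projective cover, and lift $\mathrm{ev}\colon P\to k\cdot1\subset W$ to $\sigma\colon P\to P'$. Since $P'/\mathfrak dP'\cong W/\mathfrak dW$, the image of $\sigma$ lies in $\mathfrak dP'$.

We claim that $\sigma\iota=0$. Otherwise some component $P_i\to P'_j$ of $\sigma$, between indecomposable summands, is nonzero on a trivial socle. This component is injective, hence an isomorphism. By 1.4 the top of $P'_j$ is trivial, and $\sigma(P)$ maps onto it. This contradicts $\sigma(P)\subset\mathfrak dP'$.

The module $W$ is a subquotient of a sum of tensor powers of $\mathfrak d$, and tensoring with $V$ splits exact sequences. So $P'$, being a summand of $P\otimes W$, is a summand of a module $X=\bigoplus_iV\otimes\mathfrak d^{\otimes m_i}$. Regard $\sigma$ as a map to $X$, and lift $X\to P'\to W$ to a morphism $\tau\colon X\to O$. Then $\mathrm{ev}-\tau\sigma$ takes values in $I$. As $P$ is projective, this difference equals $\langle\gamma,\mathrm{CYB}\rangle$ for a morphism $\gamma\colon P\to O\otimes\mathfrak d^{\otimes3}$. Tensoring with $\Omega$, we get
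$$\mathrm{ev}\otimes\Omega=(\tau\otimes\Omega)\,\sigma+\langle\gamma\otimes\Omega,\mathrm{CYB}\rangle,\qquad \sigma\iota=0.\tag{2.1}$$

Every morphism in (2.1) has a tensor factor $V$ in its source or its target. By Theorem 2.1(b), the morphisms $\mathrm{ev}\otimes\Omega$, $\tau\otimes\Omega$, $\gamma\otimes\Omega$, $\sigma$, $\iota$ lift uniquely to $L$-combinations $\tilde e,\tilde\tau,\tilde\gamma,\tilde\sigma,\tilde\iota$ of connected diagrams. The composites occurring in (2.1) are again connected, so by uniqueness both identities hold for the lifts. Hence
$$\tilde e\,\tilde\iota=\langle\tilde\gamma\tilde\iota,\mathrm{CYB}\rangle.$$
The left side lies in $F(2)_L$, say $\tilde e\tilde\iota=\ell w$. The right side lies in $\mathcal I\otimes_\Lambda L$.

Join the two output legs of $\tilde e$. The result is connected, and its value is $\mathrm{ev}$ because $\mathfrak d$ has superdimension $1$. By uniqueness it is $p$, regarded as a bilinear form. Likewise $\tilde\iota$ is $p$, regarded as a tensor. So joining the two legs of $\ell w$ gives $\operatorname{tr}p$, and $\ell$ is a unit by Theorem 2.1(a).

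Let $\mathfrak a=\{\lambda\in\Lambda:\lambda w\in\mathcal I\}$, a homogeneous ideal. By flatness, $L/\mathfrak aL$ embeds in $(\mathcal F/\mathcal I)\otimes_\Lambda L$, and $\ell$ maps to zero. Thus $\mathfrak aL=L$, so $\mathfrak a$ contains a homogeneous $\lambda$ with $\chi(\lambda)\ne0$. Lemma 1.3 gives the first assertion.

Finally, $\chi$ is nonzero on elements of degrees $3$ and $5$, by (3.2) below. Multiplying $\lambda$ by monomials in these and using Theorem 1.5(a), we obtain the second assertion. $\square$

The theorem has the following meaning for knots.

**Corollary 2.4.** *For every sufficiently large $n$ there is a rational Vassiliev knot invariant $v$ of order $n$ with the following properties.*

(a) *The weight system of $v$ is not a linear combination of weight systems defined by solutions $r\in U\otimes U$ of the classical Yang–Baxter equation, where $U$ ranges over the associative algebras in all $\mathbb Q$-linear symmetric monoidal categories.*

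(b) *The invariant $v$ does not extend to a function on long virtual knot diagrams which has order $n$ in the sense of [GPV] and is invariant under the braid-like second and third Reidemeister moves.*

*Proof.* Let $D\ne0$ be a primitive element of degree $n\geq2$ in the kernel of $\mathrm{av}$. By Kontsevich's theorem [BN], there is an invariant $v$ of order $n$ whose weight system is nonzero on $D$. The weight systems in (a) factor through $\mathrm{av}$ by construction. A function as in (b) has a symbol satisfying the six-term relation, and the weight system of its restriction to classical knots is this symbol composed with $\mathrm{av}$ ([Po], [BHLR]). All of these vanish on $D$. $\square$

In particular, $v$ differs, modulo invariants of lower order, from every linear combination of $n$-th coefficients of invariants defined by $R$-matrices $R=1+hr+\cdots$.

We have not made the degree of $\lambda$ explicit. It would be interesting to know whether Vogel's element $uw$, of degree $17$, already lies in the kernel.

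## § 3. Proof of Theorem 2.1

Let $\Lambda_{\mathfrak p}$ be the localization of $\Lambda$ at $\mathfrak p=\ker\chi$. By Theorem 1.5(c), $t=0$ in $\Lambda_{\mathfrak p}$. So $z$ kills all brackets, its image is central, and $z^2=0$.

We first find a polynomial relation for $\Psi$, which defines $p$. We then construct diagrammatic versions of the modules $V_n$. They allow us to adjoin a vector playing the role of $e_0$ without losing information. Finally we show that such a vector generates a copy of $\mathfrak d$.

We begin over $\Lambda_{\mathfrak p}$, with ladder computations in the spirit of [Vo] and [K2].

**Lemma 3.1.** *Let $N(x,y;v)$ be a connected three-legged diagram, skew in $x,y$, with totally antisymmetric part $\lambda$. Then*
$$N(x,y;[x,y])=N([x,y],x;y)=\lambda\langle[x,y],[x,y]\rangle.$$

*Proof.* Use the invariance of $N(y,x;y)$ under $x$, and of $N(x,y;x)$ under $y$. It shows that $N$ takes the same value on the three cyclic permutations of $(x,y,[x,y])$. $\square$

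Let $\mathbf 1$ be the identity of the symmetric square, and put $\psi^j=\Psi^j\mathbf 1$. A *ladder* is a polynomial $P$ in $\psi$ without constant term. It is a connected diagram $P(x_1,x_2|x_3,x_4)$, symmetric within each pair and under the exchange of the pairs. Put
$$P_1=P,\quad P_2=P(x_1,x_3|x_2,x_4),\quad P_3=P(x_1,x_4|x_2,x_3),$$
$$XP=\tfrac12(P_2+P_3),\qquad \xi(P)=\tfrac12(P_2-P_3).$$

The diagram $P(s,x|[s,y],v)$ is skew in $y,v$, by the invariance of $P(s,x|y,v)$ under $s$. Symmetrically, it is skew in $x,y$. So it equals $\varepsilon(P)\langle[x,y],v\rangle$ for a scalar $\varepsilon(P)$. Clearly $\varepsilon(P)=0$ if $P$ is totally symmetric, that is, if $XP=P$.

Put $\varepsilon_j=\varepsilon(\psi^j)$, an element of degree $j$ of $\Lambda$.

**Lemma 3.2.** *For every ladder $P$,*
$$X(\psi P)=-\psi\,(XP-\tfrac12P)+\varepsilon(P)\psi.\tag{3.1}$$
*Hence $X$ preserves ladders, $\varepsilon_1=\varepsilon_2=\varepsilon_4=0$ in $\Lambda_{\mathfrak p}$, and*
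$$X\psi^3=-\tfrac12\psi^3,\qquad X\psi^5=-\tfrac12\psi^5-\varepsilon_3\psi^2.$$

*Proof.* Since $\Psi_{12}+\Psi_{13}+\Psi_{14}=0$,
$$2X(\psi P)=\Psi_{13}P_2+\Psi_{14}P_3=-\Psi_{12}(P_2+P_3-P_1)+\Psi_{13}(P_1-P_3)+\Psi_{14}(P_1-P_2).$$
By (1.1), $\Psi_{13}(P_1-P_3)=\varepsilon(P)\langle[x_1,x_3],[x_2,x_4]\rangle$, and similarly for the last term. Their sum is $2\varepsilon(P)\psi$, which proves (3.1).

We have $X\psi=-\frac12\psi$, and $\varepsilon_1$ is a multiple of $t$. Then (3.1) gives successively $X\psi^2=\psi^2$, so that $\varepsilon_2=0$; then $X\psi^3=-\frac12\psi^3$; then $X\psi^4=\psi^4+\varepsilon_3\psi$. Thus $\psi^4+\frac23\varepsilon_3\psi$ is totally symmetric and $\varepsilon_4=0$. The last formula follows. $\square$

The contraction defining $\varepsilon$ takes the value $-\frac32$ on $\mathbf 1-\Pi$. So (1.2) gives
$$\chi(\varepsilon_3)=-\tfrac32abc,\qquad \chi(\varepsilon_5)=-(ab+bc+ca)\chi(\varepsilon_3).\tag{3.2}$$

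In the next lemma and its proof, expressions are skew-symmetrized in the last two legs $n,n'$. We write $\equiv$ for equality modulo diagrams of the form $G(\dots,[n,n'])$. For a ladder $P$ put
$$(\widehat PF)(\dots;n,n')=F(\dots;s,s')\,P(s,n|s',n').$$
This operator respects $\equiv$, since it multiplies $G(\dots,[n,n'])$ by $\varepsilon(P)$.

**Lemma 3.3.** *For all ladders $P,Q$ we have $\widehat P\,\xi(\psi Q)\equiv\varepsilon(P)\,\xi(\psi Q)$.*

*Proof.* Put
$$\mu_P(x_1,x_2,x_3;n,n')=P(x_1,x_2|[x_3,n],n'),\qquad \nu_P=\widehat P\mu_{\mathbf 1}.$$
Then $\Psi_{12}\mu_P=\mu_{\psi P}$ and $\Psi_{12}\nu_P=\widehat P\mu_\psi$. Let $\mathrm{Sym}$ be the symmetrization in $x_1,x_2,x_3$. With $y=[x,n]$, set
$$U_1=P(v,x|y,n'),\qquad U_2=P(v,y|x,n'),\qquad U_3=P(v,n'|x,y).$$
We have $\mu_P(v,x,x)=U_1$. The invariance of $P(x,x|v,n')$ under $n$, and of $P(v,n|x,n')$ under $x$, gives
$$\mu_P(x,x,v)\equiv-2U_3,\qquad \nu_P(x,x,v)=P([x,v],n|x,n')=U_3-U_2.$$
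Therefore $\mathrm{Sym}\,\mu_P\equiv0$ if $P$ is totally symmetric. If instead $XP=-\frac12P$, then $U_1+U_2+U_3=0$ and
$$\mathrm{Sym}\,\mu_P\equiv\mu_P+\tfrac23\nu_P.\tag{3.3}$$
The Jacobi identity gives $\nu_\psi\equiv0$, so $\mu_\psi\equiv\mathrm{Sym}\,\mu_\psi$. Moreover (1.1) gives $\Psi_{12}+\Psi_{13}+\Psi_{23}=\Psi_{45}\equiv0$, so $\mathrm{Sym}\,\Psi_{12}\,\mathrm{Sym}\equiv0$.

We now show that $\widehat P\mu_\psi\equiv\varepsilon(P)\mu_\psi$. Both sides vanish if $P$ is totally symmetric, so we may assume $XP=-\frac12P$. Then $\psi P+\frac23\varepsilon(P)\psi$ is totally symmetric by (3.1), and (3.3) gives
$$\widehat P\mu_\psi\equiv\mathrm{Sym}\,\Psi_{12}\nu_P\equiv-\tfrac32\,\mathrm{Sym}\,\mu_{\psi P}\equiv\varepsilon(P)\mu_\psi.$$
Applying powers of $\Psi_{12}$, we get $\widehat P\mu_Q\equiv\varepsilon(P)\mu_Q$.

Substitute $([s,x],y,s)$ for $(x_1,x_2,x_3)$. Then $\mu_Q$ becomes
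$$\Psi_{13}Q_1=\Psi_{13}(Q_1-Q_3)-\Psi_{34}Q_3-(\psi Q)_3.$$
After skew-symmetrization, the first two terms are $\equiv0$ and the third is $\xi(\psi Q)$. The lemma follows. $\square$

**Proposition 3.4.** *We have $\psi\,q(\psi)=0$ for a monic quartic $q$ over $\Lambda_{\mathfrak p}$ without cubic term. The roots of $\chi(q)$ are $a,b,c,0$.*

*Proof.* The diagrams $\widehat{\psi^3}\,\xi(\psi^5)$ and $\widehat{\psi^5}\,\xi(\psi^3)$ differ by the exchange of the two pairs of legs, so they agree on $(x,y,x,y)$. By Lemmas 3.3 and 3.1, the diagram $\varepsilon_3\xi(\psi^5)-\varepsilon_5\xi(\psi^3)$, evaluated there, is a multiple of $\langle[x,y],[x,y]\rangle=\psi(x,x|y,y)$. Now $2\xi(P)(x,y,x,y)=(P-XP)(x,x|y,y)$. So Lemma 3.2 yields
$$\varepsilon_3\big(\tfrac32\psi^5+\varepsilon_3\psi^2\big)-\tfrac32\varepsilon_5\psi^3\in\Lambda_{\mathfrak p}\,\psi .$$
Divide by the unit $\frac32\varepsilon_3$. The eigenvalues $a,b,c$ of $\Psi$ are roots of $\chi(q)$, and the four roots have sum zero. $\square$

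Adjoin to $\Lambda_{\mathfrak p}$ universal roots $\alpha,\beta,\gamma,\delta$ of $q$. The resulting algebra is a free $\Lambda_{\mathfrak p}$-module. Extend $\chi$ by sending these roots to $a,b,c,0$, and let $L$ be the localization at the kernel. Then $L$ is flat over $\Lambda$, its residue field is $k$, and $\alpha+\beta+\gamma+\delta=0$. Put
$$p=\frac{\psi(\psi-\beta)(\psi-\gamma)(\psi-\delta)}{\alpha(\alpha-\beta)(\alpha-\gamma)(\alpha-\delta)}.$$
This is a self-adjoint idempotent with $\Psi p=\alpha p$, and its value is the projector onto $V$.

*Proof of Theorem 2.1(a).* By Lemma 3.2, $\varepsilon$ takes the value $\alpha\varepsilon_3$ on the numerator of $p$. So $\varepsilon(p)$ is a unit. Contracting the definition of $\varepsilon(p)$ with a trivalent vertex gives $\varepsilon(p)\Theta=\operatorname{tr}(\Psi p)=\alpha\operatorname{tr}p$. $\square$

Consider now the category of all Jacobi diagrams over $L$, modulo AS, IHX and the relation that inserting $\lambda\in\Lambda$ at a vertex is multiplication by $\lambda$. Let $\mathcal C$ be its additive idempotent completion, and let $\mathfrak g$ be its generating Lie algebra. The relations preserve the number of components, so $F(n)_L$ is a direct summand of $\mathrm{Hom}(1,\mathfrak g^{\otimes n})$.

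As in [De], we shall extend scalars by commutative algebras. These live in the abelian tensor category of $L$-linear presheaves on $\mathcal C$, in which the objects of $\mathcal C$ are compact and projective. Every object carries a natural action of $\mathfrak g$, and the Casimir operator $C$ commutes with all morphisms.

Write $S^2\mathfrak g=Y\oplus Y^\perp$, where $Y$ is the image of $p$. Let $B=\bigoplus B_n$ be the quotient of $S(\mathfrak g)$ by the ideal generated by $Y^\perp$. Let $e\in B_1\otimes\mathfrak g$ be the canonical element. It is the universal vector such that $e\otimes e\in Y$. The equation $\Psi(e\otimes e)=\alpha\,e\otimes e$ reads
$$[e,[e,x]]=-\alpha\langle e,x\rangle e.\tag{3.4}$$
The following lemma constructs the Cartan powers of $\mathfrak g$ (compare [LM]).

**Lemma 3.5.** *For $n\ge2$ there is a self-adjoint idempotent $\pi_n\in F(2n)_L$ whose kernel is that of $\mathfrak g^{\otimes n}\to B_n$. Its value is a projector onto $V_n$. The partial trace of $\pi_{n+1}$ over the last factor is $c_n\pi_n$, where $c_n$ is a unit of $L$.*

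*Proof.* **A filtration.** For $v=x\otimes y$ put $v(e)=\langle x,e\rangle y$, and let $D=\operatorname{ad}e$. The kernel $N_n$ of the multiplication $B_n\otimes\mathfrak g\to B_{n+1}$ is spanned by the elements $F\,v(e)$, with $F\in B_{n-1}$ and $v\in\Lambda^2\mathfrak g\oplus Y^\perp$. It contains
$$N^0_n=B_{n-1}Y^\perp(e)+D(B_{n-1}\otimes\mathfrak g).$$
Since $Y$ is a submodule orthogonal to $Y^\perp$, the operator $D$ kills $Y^\perp(e)$. With (3.4), this gives $D(N^0_{n-1})=B_{n-1}e$ for $n\geq 2$.

Let $J$ be the action of $\Omega$ on $B_n\otimes\mathfrak g$. Then $C=n(n-1)\alpha+2J$, up to a nilpotent term which comes from $z$ and commutes with $J$. For $F\in B$ and $v\in\mathfrak g\otimes\mathfrak g$, the Leibniz rule gives
$$J\big(F\,v(e)\big)=F\,(\Psi v)(e)+[[\nabla F,e],v(e)],$$
where $\nabla F$ is the gradient of a lift of $F$ to $S(\mathfrak g)$.

If $v$ is symmetric, then $(\Psi-\alpha)v\in Y^\perp$. If $v$ is skew, then $(\Psi v)(e)\in D(\mathfrak g)$. Hence
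$$[[x,e],y]\equiv\tfrac\alpha2\big(\langle x,e\rangle y+\langle y,e\rangle x\big)\pmod{N^0}.$$
By Euler's formula, $J$ therefore acts by $\frac12(n-1)\alpha$ on $N_n/N_n^0$. For $v\in Y^\perp$ we have $[[x,e],v(e)]=[[x,v(e)],e]$. So on $N_n^0/D(B_{n-1}\otimes\mathfrak g)$ the operator $J$ acts through $\Psi$ on $Y^\perp$.

As $D$ commutes with $C$, we obtain for $n\ge2$ the following generalized eigenvalues.

| Subquotient of $B_n\otimes\mathfrak g$ | Eigenvalues of $C$ |
|---|---|
| $(B_n\otimes\mathfrak g)/N_n$ | $n(n+1)\alpha$ |
| $N_n/N_n^0$ | $(n^2-1)\alpha$ |
| $N_n^0/D(B_{n-1}\otimes\mathfrak g)$ | $n(n-1)\alpha+\{0,2\beta,2\gamma,2\delta\}$ |
| $D(B_{n-1}\otimes\mathfrak g)/D(N_{n-1})$ | $n(n-1)\alpha$ |
| $D(N_{n-1})/B_{n-1}e$ | $n(n-2)\alpha$ |
| $B_{n-1}e$ | $(n-1)(n-2)\alpha$ |

**The idempotents.** The first eigenvalue differs from all the others by units. So some polynomial $q_n(C)$ is an idempotent of $B_n\otimes\mathfrak g$ with kernel $N_n$. Put $\pi_2=p$ and $\pi_{n+1}=q_n(C)(\pi_n\otimes1)$. These diagrams are connected, since they have no closed component and absorb $p$ on any two adjacent legs.

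Let $Y_n$ be the image of $\pi_n$. The element $e^{\otimes n}\in B_n\otimes Y_n$ is a coevaluation. In particular, a morphism out of $Y_n$ is determined by its value on $e^{\otimes n}$.

**Their endomorphisms.** We claim that $\mathrm{End}(Y_n)=\mathrm{End}(1)\,\pi_n$. For $\Gamma\in\mathrm{End}(Y_n)$, regard $\Gamma(e^{\otimes n})$ as a morphism $Y_{n-1}\to B_n\otimes\mathfrak g$, where $Y_1=\mathfrak g$.

If $n\ge3$, the table shows that its image lies in $B_{n-1}e$. By projectivity, $\Gamma(e^{\otimes n})=e\otimes\Gamma'(e^{\otimes(n-1)})$ for some $\Gamma'\in\mathrm{End}(Y_{n-1})$, and we use induction.

If $n=2$, the image lies in $D(N_1)=D(\Lambda^2\mathfrak g(e))$. So the morphism comes from a morphism $\mathfrak g\to\Lambda^2\mathfrak g$, and
$$\langle\Gamma(e\otimes e),y\otimes y\rangle=N([e,y],e;y)$$
for a three-legged diagram $N$, skew in its first two legs. As $F(1)=0$, Lemma 3.1 applies. It shows that this is a multiple of $\langle[e,y],[e,y]\rangle=\alpha\langle e,y\rangle^2$, which proves the claim.

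The partial trace of $\pi_{n+1}$ is connected, so it equals $c_n\pi_n$ with $c_n\in L$.

**The scalars $c_n$.** The same induction works for $\mathfrak d$-modules, starting from $\mathrm{End}(V)=k$. It shows that the value of $Y_n$ is indecomposable. This value contains the injective module $V_n$, so it equals $V_n$.

The inclusion $i\colon V_{n+1}\to V_n\otimes\mathfrak d$ spans its Hom space, by the table. Its adjoint $i^*$ gives by duality a nonzero map $V_n\to V_{n+1}\otimes\mathfrak d$, which splits because $V_n$ is simple and injective. A splitting must be a multiple of the map $V_{n+1}\otimes\mathfrak d\to V_n$ obtained from $i$. The composite of these two maps is the partial trace of $i\,i^*$. Hence $\chi(c_n)\neq0$. $\square$

We come to the main step.

**Proposition 3.6.** *Let $\mathcal C\to\mathcal D$ be an $L$-linear symmetric monoidal functor to an additive idempotent complete category. Suppose that in $\mathcal D$ there are vectors $e,y\colon1\to\mathfrak g$ such that $e\otimes e\in Y$ and $\langle e,y\rangle$ is invertible. Then $\mathfrak g$ is the orthogonal direct sum of two ideals $\mathfrak g^e\ni e$ and $\mathfrak g'$, and every element of $F(n)_L$ with value zero vanishes on $\mathfrak g^e$.*

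*Proof.* We may assume $\mathcal D\neq0$. Eigenvalues below are generalized eigenvalues. Two of them differ by a unit whenever their residues in $k$ are distinct.

**(I) A five-step grading.** This step is classical for elements satisfying (3.4) (see [CIR]). Rescale $y$ so that $\alpha\langle e,y\rangle=2$, and put $h=[e,y]$. Then $[h,e]=2e$ and $(\operatorname{ad}e)^3=0$. The vector $v=[h,y]+2y$ commutes with $e$, so
$$0=(\operatorname{ad}e)^3(\operatorname{ad}y)^3v=6\operatorname{ad}h\,(\operatorname{ad}h-1)(\operatorname{ad}h-2)\,v.$$
We can therefore define $f=y-(\operatorname{ad}h+2)^{-1}v$, and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple. The algebra $U(\mathfrak{sl}_2)/(e^3)$ is the product of the matrix algebras of sizes $1,2,3$. By (3.4), it follows that
$$\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak c\oplus M\oplus\overline M.$$
Here $\mathfrak c$ is the centralizer of the triple, $M$ is the part of $h$-weight $1$, and $m\mapsto\bar m=[f,m]$ is an isomorphism $M\to\overline M$.

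Define $\omega$ and $\mu\colon S^2M\to\mathfrak c$ by
$$[m,m']=\omega(m,m')e,\qquad [\bar m,m']=\mu(m,m')-\tfrac12\omega(m,m')h.$$
Invariance gives $\langle\bar m,m'\rangle=\frac2\alpha\omega(m,m')$, so $\omega$ is symplectic. It also gives $\langle x,\mu(m,m')\rangle=\frac2\alpha\omega(xm,m')$ for $x\in\mathfrak c$. Since $8+2\dim M=\langle z(h),h\rangle=0$, we have $\dim M=-4$.

Identify $m_1\otimes m_2$ with the operator $m\mapsto\omega(m_2,m)m_1$. The internal endomorphisms of $M$ then split as $\mathfrak s\oplus\mathfrak l$, where $\mathfrak s=S^2M=\mathfrak{sp}(M)$ has dimension $6$ and $\mathfrak l=\Lambda^2M$. Define $K\colon\mathfrak c\to\mathfrak c$ by $\langle Kx,x'\rangle=-\operatorname{tr}_M(xx')$. It is self-adjoint and commutes with $\operatorname{ad}\mathfrak c$.

In the rest of the proof, $x\otimes x$ denotes the inverse metric of $\mathfrak c$ whenever $x$ is summed over. For a polynomial $\varphi$ in $K$ and an operator $Z$ on $M$, put
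$$A_\varphi(Z)=\sum\operatorname{tr}(xZ)\,\varphi x,\qquad \theta_\varphi(Z)=\sum(\varphi x)\,Z\,x,\qquad \kappa_\varphi=\theta_\varphi(1).$$
We omit the subscript when $\varphi=1$.

Write $\omega_{ij}=\omega(m_i,m_j)$. The Jacobi identity for $\bar m_1,m_2,m_3$ says that
$$\sum\omega(xm_1,m_2)\,\omega(xm_3,m_4)+\tfrac\alpha4(\omega_{13}\omega_{24}+\omega_{14}\omega_{23})$$
is totally symmetric. Both $A$ and $\theta$ are obtained by permuting the arguments of the first sum. Comparing them, we find
$$\theta=A-\tfrac34\alpha\ \text{ on }\mathfrak s,\qquad \theta(Z)=\tfrac\alpha4(Z+\operatorname{tr}Z)\ \text{ on }\mathfrak l.\tag{3.5}$$
Thus $\kappa=-\frac34\alpha$. Each $\kappa_\varphi$ lies in $\mathfrak l$ and commutes with $\mathfrak c$, so $\theta(\kappa_\varphi)=\kappa\kappa_\varphi$. By (3.5), $\kappa_\varphi$ is a scalar:
$$\kappa_\varphi=-\tfrac14\operatorname{tr}_M\kappa_\varphi=\tfrac14\operatorname{tr}_{\mathfrak c}(K\varphi).\tag{3.6}$$

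**(II) The eigenvalues of $K$.** For $x\in\mathfrak c$ put $j(x)=e\otimes x+x\otimes e$. As an operator on $\mathfrak g$, the tensor $\Psi j(x)$ is $-2\operatorname{ad}x\operatorname{ad}e$. So it lies in $S^2M$, where it corresponds to the operator $\alpha x$, and its image under $\mu$ is $2Kx$.

Acting on $e\otimes e$ by two elements of $\overline M$ shows that $2Z-j(\mu Z)\in Y$ for every $Z\in S^2M$. Taking $Z=\Psi j(x)$, we see that $j'=(\Psi-\alpha)j$ satisfies $\Psi j'=j'K$. The map $j'$ is split injective, because its component in $e\otimes\mathfrak c$ is $-\alpha$. Its image lies in $Y^\perp$. Hence
$$K(K-\beta)(K-\gamma)(K-\delta)=0.$$
So $\mathfrak c=\mathfrak c_\beta\oplus\mathfrak c_\gamma\oplus\mathfrak g'$ is an orthogonal sum of ideals, with $K=\beta$ on $\mathfrak c_\beta$, $K=\gamma$ on $\mathfrak c_\gamma$, and $K^2=\delta K$ on $\mathfrak g'$. We write $\theta_\beta,\kappa_\beta$, and so on, when $\varphi$ is the corresponding projector.

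The trace form of $M$ is nondegenerate on $\mathfrak c_\beta\oplus\mathfrak c_\gamma$. So $\mathfrak s=\mathfrak c_\beta\oplus\mathfrak c_\gamma\oplus\mathfrak s'$, and $\mathfrak g'$ acts on $M$ through $\mathfrak s'$. On these three summands we have $A=-\beta$, $A=-\gamma$ and $A^2(A+\delta)=0$.

**(III) A quartic identity.** Regard operators on $\mathfrak s$ as four-tensors, and let $\Sigma_\varphi$ be the total symmetrization of $A_\varphi$. It is also that of $\theta_\varphi$. As operators on $\mathfrak s$,
$$\Sigma_\varphi=\tfrac13(A_\varphi+2\theta_\varphi),\qquad \Sigma=A-\tfrac\alpha2.$$
Computing the Killing form of $\mathfrak g$ on $\mathfrak c$ shows that the Casimir operator of $\mathfrak c$ on itself is $2K+z$. The image of $z$ acts trivially on $M$. Hence, as operators on $M$,
$$\theta_\varphi(x')=\kappa_\varphi x'-K\varphi x'\qquad(x'\in\mathfrak c).\tag{3.7}$$

We symmetrize the composite $\theta_\varphi\theta\colon Z\mapsto\sum(\varphi x)\,x'Zx'x$ in two ways. First, total symmetrization retains only the components in $\mathfrak s$ of $(\varphi x)x'$ and $x'x$, which are half the commutators. Summing over $x'$ produces the Casimir operator of $\mathfrak c$, and the result is $\frac12\Sigma_{K\varphi}$. Second, (3.5) and (3.7) give
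$$\theta_\varphi\theta=\kappa_\varphi A-A_{K\varphi}-\tfrac34\alpha\,\theta_\varphi\quad\text{on }\mathfrak s.$$
Comparing the two, and putting $\tilde\varphi=(\alpha+2K)\varphi$, we obtain
$$\tfrac34\Sigma_{\tilde\varphi}=\kappa_\varphi\Sigma,\qquad\text{that is,}\qquad \theta_{\tilde\varphi}=2\kappa_\varphi\Sigma-\tfrac12A_{\tilde\varphi}\ \text{ on }\mathfrak s.\tag{3.8}$$
Note that $\alpha+2K$ is invertible. Restricting (3.8) to $\mathfrak c_\beta$ and using (3.7) gives
$$\kappa_{(\alpha+\beta+K)\varphi}=\tfrac34\beta(\alpha+2\beta)\varphi(\beta)\quad\text{on }\mathfrak c_\beta.\tag{3.9}$$

Take for $\varphi$ the projector onto $\mathfrak c_\beta$. By (3.6), equation (3.9) says that $(\dim\mathfrak c_\beta-3)\,\mathrm{id}_{\mathfrak c_\beta}=0$. So $\frac13\dim\mathfrak c_\beta$ is an idempotent. Splitting $\mathcal D$ accordingly, we may assume that $\mathfrak c_\beta$ is either zero or of dimension $3$, and likewise for $\mathfrak c_\gamma$.

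Suppose that both are zero. Then $K^2=\delta K$, so for $\varphi=(\alpha+2K)^{-1}$ we have $\kappa_\varphi=\kappa/(\alpha+2\delta)$, whose residue is $-\frac34$. Then (3.8) gives $\Sigma=0$, that is, $A=\frac\alpha2$. Since $A^2(A+\delta)=0$, this forces $\mathfrak s=0$, contradicting $\dim\mathfrak s=6$.

By symmetry we may thus assume $\dim\mathfrak c_\beta=3$. Then $\kappa_\beta=\frac34\beta$, and (3.9) is an identity of scalars. It gives $\kappa_\varphi=0$ whenever $\varphi$ is supported on $\mathfrak g'$. So $\kappa_\gamma=\kappa-\kappa_\beta$ is a unit. Applying (3.9) to the projector onto $\mathfrak c_\gamma$, we conclude that in $\mathrm{End}(1)$
$$\alpha+\beta+\gamma=0,\qquad\delta=0,\qquad\kappa_\beta=\tfrac34\beta,\qquad\kappa_\gamma=\tfrac34\gamma.$$

**(IV) The vanishing of $\mathfrak s'$.** By (3.8), the eigenvalue of $\theta_\beta$ on $\mathfrak s'$ is
$$\eta=-\frac{3\alpha\beta}{4(\beta-\gamma)}.$$
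By (3.5) and (3.7), the eigenvalues of $\theta''=\theta-\theta_\beta$ on $\mathfrak c_\beta$, $\mathfrak c_\gamma$, $\mathfrak s'$ are $\frac34\gamma$, $-\frac14\gamma$, $-\frac34\alpha-\eta$.

For $Z\in\mathfrak s'$ and $x\in\mathfrak c_\gamma$, the element $Z'=xZ+Zx$ lies in $\mathfrak l$ and has trace zero. The operator $\theta_\beta$ commutes with multiplication by $\mathfrak c_\gamma$, so its eigenvalue on $Z'$ is $\eta$. By (3.5), that of $\theta''$ is $\frac\alpha4-\eta$.

For $x'\in\mathfrak c_\beta$, the element $x'Z'+Z'x'$ lies in $\mathfrak s$, and $\theta''$ again has eigenvalue $\frac\alpha4-\eta$ on it. This is none of the three eigenvalues above, so the element is zero. Thus $Z'$ anticommutes with $\mathfrak c_\beta$, and $\theta_\beta Z'=-\kappa_\beta Z'$. Since
$$\eta+\kappa_\beta=\frac{3\beta^2}{2(\beta-\gamma)}$$
is a unit, $Z'=0$. Thus $Z$ anticommutes with $\mathfrak c_\gamma$, and the same argument with $\beta$ and $\gamma$ exchanged gives $Z=0$.

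So $\mathfrak s'=0$ and $\mathfrak g'$ commutes with $M$. We get the required orthogonal decomposition, with
$$\mathfrak g^e=\mathfrak{sl}_2\oplus\mathfrak s\oplus M\oplus\overline M.$$
The operator $A=\Sigma+\frac\alpha2$ is invertible on $\mathfrak s$, the metric of $\mathfrak s$ is $\operatorname{tr}(A^{-1}(Z)Z')$, and $\mu=-\frac2\alpha A$. So the bracket and the metric of $\mathfrak g^e$ are given by fixed formulas in $\omega,\Sigma,\alpha,\beta$.

**(V) Comparison with $\mathfrak d$.** The quartic form $\Sigma$ is invariant under all of $\mathfrak s=\mathfrak{sp}(M)$. This means that $\Sigma(m,m,m,v)\,\omega(v,m)=0$. Polarizing $v$ in the direction of $m$ gives
$$\Sigma(m)\,\omega(v,m)=0,\qquad\text{where }\Sigma(m)=\Sigma(m,m,m,m).$$
Let $G$ be a generic quartic form on $M$. Then $\Sigma(m)G(m')$ is killed by the polarization operator $m\,\partial_{m'}$. It has weight zero for the $\mathfrak{sl}_2$ generated by the polarization operators, so it is invariant. Hence $\Sigma(m)G(m')=G(m)\Sigma(m')$. Contracting the variable $m'$ with $\Sigma$ gives
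$$\langle G,\Sigma\rangle\,\Sigma=\langle\Sigma,\Sigma\rangle\,G,\qquad \langle\Sigma,\Sigma\rangle=\operatorname{tr}_{\mathfrak s}\Sigma^2=\tfrac32(\beta-\gamma)^2.$$
So $\Sigma\otimes\Sigma$ is a prescribed unit multiple of the symmetrizer of $M^{\otimes4}$. It also follows that $S^5M=0$.

All of the above applies to $(\mathfrak d,e_0,f_0)$. There $M$ is a purely odd space $M_0$ of dimension four, on which $\omega$ is an orthogonal form and $\Sigma$ is a volume form. By the two fundamental theorems for $SO_4$ [We, Ch. II], these two forms generate the invariant tensors of $M_0$. All relations among them follow from their symmetries, the value of $\dim M_0$, the vanishing of $S^5M_0$ and the formula for $\Sigma\otimes\Sigma$. We have just proved these relations in $\mathcal D$.

Make $\mathcal D$ linear over $k$ by $a\mapsto\alpha$, $b\mapsto\beta$. We obtain a $k$-linear symmetric monoidal functor to $\mathcal D$ from the category of $SO_4$-modules generated by $M_0$. By (IV), it takes the metrized Lie algebra $\mathfrak d$ to $\mathfrak g^e$.

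In particular, inserting $\lambda\in\Lambda$ in the unit $\langle h,[e,f]\rangle$ multiplies it by $\chi(\lambda)$. So $\lambda=\chi(\lambda)$ in $\mathrm{End}(1)$. The same holds for $\alpha,\beta,\gamma,\delta$, so $L$ acts on $\mathcal D$ through its residue field. The proposition follows. $\square$

*Proof of Theorem 2.1(b).* **Injectivity.** Suppose that $\Gamma=\Gamma\circ p$ is connected and has value zero. Let $y$ be the canonical vector over $S(\mathfrak g)$, and apply Proposition 3.6 to the category of modules over
$$\big(B\otimes S(\mathfrak g)\big)\big[\langle e,y\rangle^{-1}\big].$$
Since $\Gamma$ is connected and $e\in\mathfrak g^e$, the tensor $\Gamma(e\otimes e)$ is computed inside $\mathfrak g^e$, where it vanishes. So $\langle e,y\rangle^j\,\Gamma(e\otimes e)=0$ before localization, for some $j$. This means that $\Gamma(e\otimes e)\otimes e^{\otimes j}=0$, that is,
$$(\Gamma\otimes1)\,\pi_{j+2}=0.$$
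Taking $j$ partial traces and using Lemma 3.5, we get $\Gamma=0$.

**Surjectivity.** Let $T\colon V\to\mathfrak d^{\otimes n}$ be a morphism. The tensor $T(e_0\otimes e_0)$ is invariant under $SO_4$. The decomposition of $\mathfrak d$ in (IV), and the forms $\omega$ and $\Sigma$, are given by diagrams with some legs filled by $e_0$ and $f_0$. By the first fundamental theorem, so is $T(e_0\otimes e_0)$.

Keep only the terms of $h_0$-weight $4$, and multiply them by suitable powers of $\langle e_0,f_0\rangle$. This gives, for some $j\ge2$,
$$\langle e_0,f_0\rangle^j\,T(e_0\otimes e_0)=\Gamma\big(e_0^{\otimes(j+2)}\otimes f_0^{\otimes j}\big),$$
where $\Gamma$ is a combination of diagrams, possibly disconnected. The vector on the right is the product of a highest and a lowest weight vector, so it generates $V_{j+2}\otimes V_j$. We therefore have an equality of morphisms on this module. Composing with $(\pi_{j+2}\otimes1)(1\otimes\mathrm{coev})\colon V\to V_{j+2}\otimes V_j$ shows that $\chi(c_2\cdots c_{j+1})\,T$ is the value of a combination of diagrams. So is $T$, by Lemma 3.5.

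It remains to make these diagrams connected. By (1.2), the tensor $\mathbf 1-\Pi$ is the value of a combination of connected diagrams. Its permutations span the differences of the three pairings of four legs, so the same is true of $\mathrm{id}_{\mathfrak d\otimes\mathfrak d}-\Pi$. In the formula
$$\mathrm{id}_{V\otimes\mathfrak d}=(p\otimes1)\big(1\otimes(\mathrm{id}-\Pi)\big)(p\otimes1)+(p\otimes1)(1\otimes\Pi)(p\otimes1),$$
both terms are therefore connected. Regard $T$ as a form on $V\otimes\mathfrak d^{\otimes n}$, and compose it with this expression once for each factor $\mathfrak d$. Replace the closed components by their values, and lift the coefficients from $k$ to $L$. The result lies in $F(n+2)_L$, absorbs $p$, and has value $T$. $\square$
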